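\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Cexp}{\mathscr C^{\mathrm{exp}}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\ii}{\mathrm i}
\newcommand{\cT}{\mathcal T}
\newcommand{\bk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Jac}{Jac}
\renewcommand{\Re}{\operatorname{Re}}
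\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Wave front sets of C$^{\mathrm{exp}}$-class distributions]{Wave front sets and holonomicity of real C$^{\mathrm{exp}}$-class distributions}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the wave front sets, smooth or analytic, of real distributions of $\Cexp$-class are exactly the closed conic subanalytic isotropic sets. This replaces the assertion of Aizenbud, Cluckers, Raibaut and Servi that these distributions are analytically holonomic, to which we give counterexamples in every dimension. Every $\Cexp$-class distribution is nevertheless a fibre integral of a holonomic distribution. It is also a derivative of a continuous $\Cexp$-class function of polynomial growth on $\RR^n$. These results settle the questions left open by those authors.
\end{abstract}

\maketitle

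\section{Introduction}

In this paper we classify the wave front sets of the distributions of $\Cexp$-class, and we determine in what sense these distributions are holonomic. They were introduced by Aizenbud, Cluckers, Raibaut and Servi \cite{ACRS}, building on \cite{CCMRS}. They are the distributions whose continuous wavelet transform is a parametric oscillatory integral with subanalytic amplitude and phase. Throughout, subanalytic means definable in $\RR_{\rm an}$, and $U$ is a subanalytic open subset of $\RR^n$.

The main theorem of \cite{ACRS} asserts that every such distribution is analytically holonomic. This would place its wave front set, locally, in a finite union of conormal bundles. The assertion is false, see Theorem \ref{thm:counter}. Its microlocal consequence is true, and our main result gives it in a global and exact form.

Write $\WF$ and $\WF_A$ for the smooth and the analytic wave front set \cite[Chapter 8]{Ho}. A conic subanalytic subset of $U\times(\RR^n\smallsetminus0)$ is \emph{isotropic} if $\xi\cdot dx$ vanishes along every subanalytic $C^1$ curve in it. By analytic cell decomposition, this means that it lies in a finite union of conormal bundles of subanalytic, analytic submanifolds of $U$.

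\begin{introtheorem}[Proof in Section \ref{sec:wf}]\label{thm:main}
Let $\Lambda$ and $\Lambda_A$ be subsets of $U\times(\RR^n\smallsetminus0)$. There is a $\Cexp$-class distribution $u$ on $U$ with
$$\WF(u)=\Lambda\quad\text{and}\quad\WF_A(u)=\Lambda_A$$
if and only if $\Lambda\subset\Lambda_A$ and both sets are closed, conic, subanalytic and isotropic.
\end{introtheorem}

Analytic holonomicity (Definition \ref{def:hol}) fails already for a smooth function of one variable, and for a subanalytic function of two variables.

\begin{introtheorem}[Proof in Section \ref{sec:D}]\label{thm:counter}
\leavevmode
\begin{enumerate}
\item Let $u_1(x)=\int_1^2 e^{-s/x}(\cosh s)^{-1}ds$ for $x>0$, and $u_1(x)=0$ for $x\le0$. Then $u_1$ is $C^\infty$ and of $\Cexp$-class, but its germ at $0^+$ is killed by no nonzero linear differential operator with subanalytic coefficients. For every $n\ge1$, the function $u_1(x_1)$ on $\RR^n$ is holonomic near no point of the hyperplane $x_1=0$.
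\item Let $u_2(x_1,x_2)=\dfrac{x_2(x_1-x_2)}{x_1\cosh(x_2/x_1)}$ for $0<x_2<x_1$, and $u_2=0$ elsewhere. Then $u_2$ is continuous and subanalytic, but not holonomic near the origin.
\end{enumerate}
\end{introtheorem}

The error in \cite{ACRS} is the claim that proper real analytic push-forwards preserve holonomicity, see Remark \ref{rem:error}. The following global structure theorem shows that holonomicity does hold before the last push-forward is taken.

\begin{introtheorem}[Proof in Section \ref{sec:structure}]\label{thm:structure}
Let $u$ be any $\Cexp$-class distribution on $U$.
\begin{enumerate}
\item One has $u=\partial^{\bk}g$ on $U$ for some $\bk\in\NN^n$ and some continuous function $g$ on $\RR^n$ of the form
\begin{equation}\label{eq:g}
g(x)=\int_{\RR^m}h(x,y)e^{\ii\phi(x,y)}dy,\qquad\int_{\RR^m}|h(x,y)|\,dy\le C(1+|x|)^N,
\end{equation}
with $h:\RR^{n+m}\to\CC$ and $\phi:\RR^{n+m}\to\RR$ subanalytic.
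\item For some $M$ there is a holonomic distribution $W$ on $\RR^n\times\RR^M$, supported in $\RR^n\times[0,1]^M$, such that $u=\int W(\cdot,y)\,dy$ on $U$.
\end{enumerate}
\end{introtheorem}

\begin{introcorollary}[Proof in Section \ref{sec:wf}]\label{cor}
Every $\Cexp$-class distribution on $U$ extends to a tempered $\Cexp$-class distribution on $\RR^n$. Its smooth and analytic singular supports are subanalytic and nowhere dense. The Fourier transform is a bijection of the space of all $\Cexp$-class distributions on $\RR^n$.
\end{introcorollary}

Finally, passing to a smaller structure than $\RR_{\rm an}$ restores holonomicity in just one case. A distribution on $\RR^n$ is called algebraically holonomic if it generates a holonomic module over the Weyl algebra $D_n$.

\begin{introtheorem}[Proof in Section \ref{sec:alg}]\label{thm:alg}
Let $\mathcal R$ be an expansion of the real field whose definable sets (with parameters) are subanalytic. Consider the distributions $\partial^{\bk}g$, in all dimensions, where $g$ is continuous and of the form \eqref{eq:g} with $h$ and $\phi$ definable in $\mathcal R$. The following are equivalent.
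\begin{enumerate}
\item All these distributions are holonomic.
\item All these distributions are algebraically holonomic.
\item Every set definable in $\mathcal R$ is semialgebraic.
\end{enumerate}
\end{introtheorem}

\subsection{Motivation and context}
Aizenbud and Drinfeld \cite{AD} call a distribution WF-holonomic if its wave front set lies in a finite union of conormal bundles. Over $p$-adic fields, $\Cexp$-class distributions are WF-holonomic \cite{AC}. Their wave front sets are complements of zero loci of $\Cexp$-class functions, but need not be definable \cite[Theorem 3.4.1 and Example 3.4.6]{CHLR}. Theorem \ref{thm:main} shows that the real case is tamer. It can also be read as a microlocal version of Tamm's theorem on the singular locus of a subanalytic function \cite{Ta}. For subanalytic currents, an upper bound by conormal bundles is proved in \cite{BL}.

The last subsection of \cite{ACRS} raises four questions. They concern temperedness, regularisation within the class, the description of wave front sets by zero loci, and the need for compact support in Theorem B and Corollary C of that paper. Theorems \ref{thm:main} and \ref{thm:structure} and Corollary \ref{cor} answer all four; for the third, use the characteristic function of $\WF(u)$. Temperedness was previously obtained for derivatives of continuous constructible functions by Buggenhout, Stout and Vandebrouck \cite{BSV}. The implication (3)$\Rightarrow$(2) of Theorem \ref{thm:alg} is essentially known. It follows by Bernstein's method \cite{Be}, see also \cite{Oa}.

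\subsection{Sketch of the proofs}
There are four steps.
\begin{enumerate}
\item The integral defining a $\Cexp$-class function can have a very large absolute majorant where the function itself is small. For holomorphic functions, a weighted Cauchy formula removes this defect (Proposition \ref{prop:control}). Applied to Fourier transforms of truncations of $u$, this gives Theorem \ref{thm:structure}(1).
\item As in \cite{AD,AC,ACRS}, we then resolve the amplitude and the phase. This gives Theorem \ref{thm:structure}(2) and an isotropic upper bound for $\WF_A(u)$.
\item We show that rapid or exponential decay in a $\Cexp$-class family propagates along the cells of one finite decomposition (Proposition \ref{prop:decay}). Applied to local $L^2$ norms of the FBI transform, this shows that both wave front sets are unions of cells.
\item To realize a given isotropic set we superpose Gaussian wave packets along it. For isotropic submanifolds this is a familiar construction, see \cite{GUW}.
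\end{enumerate}

Section \ref{sec:Cexp} treats $\Cexp$-class functions. Sections \ref{sec:D} and \ref{sec:alg} concern D-modules, Section \ref{sec:structure} the structure theorem, and Section \ref{sec:decay} the propagation of decay. Theorem \ref{thm:main} is proved in Section \ref{sec:wf}. None of the results that we quote from \cite{ACRS} depends on its push-forward theorem.

\section{Functions of $\Cexp$-class}\label{sec:Cexp}

We use o-minimality freely, see \cite{DM}. Cell decompositions are cylindrical, subanalytic and analytic. A constructible function is a polynomial in subanalytic functions and logarithms of positive subanalytic functions. The space $\Cexp(X)$ consists of the finite sums of functions
\begin{equation}\label{eq:gen}
f_0(x)e^{\ii\phi(x)}\int_\RR h(x,t)(\log|t|)^\ell e^{\ii t}dt,
\end{equation}
with $f_0$ constructible, $\phi$ and $h$ real subanalytic, and $h(x,\cdot)\in L^1(\RR)$ for all $x\in X$. The class is stable under products, conjugation, subanalytic substitutions and absolutely convergent parametric integration, and it contains $e^{-|t|}$ \cite[Theorem 2.12, Corollary 2.13, Example 7.4]{CCMRS}. In particular it contains the usual bump functions.

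We need the preparation theorem of Lion--Rolin and Parusi\'nski.

\begin{theorem}[\cite{LR,Pa,Mi}]\label{thm:prep}
Given finitely many real subanalytic functions on $P\times\RR$, there is a finite subanalytic partition of $P\times\RR$ into graphs and sets
$$\{(p,t)\mid p\in P',\ a(p)<\tau<b(p)\},\qquad\tau=\pm(t-\theta(p)),$$
with $0\le a<b$ and $b\equiv\infty$ allowed, such that on each of the latter sets each given function has the form
$$c(p)\,\tau^q\,V\big(\psi_1(p)\tau^{s_1},\dots,\psi_k(p)\tau^{s_k}\big).$$
Here $q,s_j\in\QQ$, all functions of $p$ are subanalytic, the argument of $V$ has bounded range, and $V$ is analytic and positive near the closure of that range.
\end{theorem}

\begin{lem}\label{lem:puiseux}
Given finitely many real subanalytic functions on $X\times[1,\infty)$, there are an integer $d\ge1$ and a cell decomposition of $X$ with the following property. For each cell $B$, each given function either vanishes near $B\times\{\infty\}$, or equals there
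$$\lambda^\beta G(x,\lambda^{-1/d}),$$
with $\beta\in\QQ$ and $G$ analytic and nowhere zero near $B\times\{0\}$ in $B\times\RR$.
\end{lem}

\begin{proof}
Prepare the functions in $\lambda$. Decompose $X$, compatibly with the sets $P'$, so that all of $a,\theta,c,\psi_j$ are analytic and of constant sign on the cells. Over a cell $B$, consider the piece $\tau=\lambda-\theta(x)>a(x)$ which is unbounded above. Boundedness forces $s_j\le0$ unless $\psi_j=0$ on $B$. Now substitute $\tau^s=\lambda^s(1-\theta(x)/\lambda)^s$.
\end{proof}

We call $\beta$ the \emph{order} of the function on $B$; a vanishing function has order $-\infty$. In particular, for subanalytic $\mu$ there is a single $N$ such that $\mu(x,\lambda)=O(\lambda^N)$ for each fixed $x$.

\begin{defn}
A function $f:X\to\CC$ is \emph{controlled by} $\mu:X\to\RR_{\ge0}$ if there are subanalytic $h:X\times\RR^m\to\CC$ and $\phi:X\times\RR^m\to\RR$ such that, for all $x\in X$,
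$$\int_{\RR^m}|h(x,y)|\,dy\le\mu(x)\quad\text{and}\quad f(x)=\int_{\RR^m}h(x,y)e^{\ii\phi(x,y)}dy.$$
\end{defn}

Controls add under sums: pad the domains with unit cubes and make them disjoint. They multiply under products, and they are compatible with subanalytic substitutions. If $f(x,t)$ is controlled by $\mu(x,t)$, then $\int f\,dt$ is controlled by $\int\mu\,dt$, when the latter is finite. A controlled function is of $\Cexp$-class. Conversely:

\begin{lem}\label{lem:control}
Every $\Cexp$-class function is controlled by a subanalytic function.
\end{lem}

\begin{proof}
In \eqref{eq:gen}, replace each logarithm $\log g$ by $\int_1^gds/s$. This gives an absolutely convergent integral with subanalytic amplitude and phase. The integral of the absolute value of the amplitude is constructible \cite{CLR}. It is bounded by a subanalytic function, since $|\log g|\le g+1/g$.
\end{proof}

This control need not be locally bounded. Holomorphy allows us to improve it.

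\begin{prop}\label{prop:control}
Let $S=\{\zeta\in\CC^n\mid|\Im\zeta_j|<2\text{ for all }j\}$, and let $F\in\Cexp(P\times S)$ be holomorphic in $\zeta$ for each $p\in P$. Then the restriction of $F$ to $P\times\RR^n$ is controlled by $C(p)(1+|\zeta|)^N$ for some subanalytic function $C$ and some $N$.
\end{prop}

\begin{proof}
Consider $F(p,\eta+z)$ as a function of $p\in P$, $\eta\in\RR^n$ and $z$ in the closed unit polydisc. We claim, for $0\le j\le n$, that on the set where $|z_1|,\dots,|z_j|\le\frac12$ it is controlled by a subanalytic function $\mu_j(p,\eta,z_{j+1},\dots,z_n)$. For $j=0$ this is Lemma \ref{lem:control}.

Suppose $\mu_{j-1}$ is given. Regard it as a function of $z_j$ on the unit circle, with parameters $p'=(p,\eta,z_{j+1},\dots,z_n)$. It has at most $k$ discontinuities, with $k$ independent of $p'$. Let $Q$ be the monic polynomial having these points as its simple roots; its coefficients are subanalytic in $p'$. Apply Lemma \ref{lem:puiseux} to
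$$(p',\lambda)\mapsto\sup\{\mu_{j-1}(w)\mid|w|=1,\ |Q(w)|\ge1/\lambda\}.$$
We get an integer $N$ such that $\mu'(p')=\sup_{|w|=1}|Q(w)|^N\mu_{j-1}(w)$ is finite for every $p'$. Displaying only the variable $z_j$, Cauchy's formula gives
$$F(z_j)=\frac1{2\pi\ii}\int_{|w|=1}\frac{Q(w)^NF(w)}{Q(z_j)^N(w-z_j)}\,dw\qquad(|z_j|\le\tfrac12).$$
Since $|Q(z_j)|\ge2^{-k}$, we can take $\mu_j=2^{kN+1}\mu'$. This proves the claim.

For $\zeta\in\RR^n$ put
$$\mu(p,\zeta)=1+\inf\{\mu_n(p,\eta)\mid\eta\in\RR^n,\ |\eta-\zeta|<\tfrac12\}.$$
Choose subanalytically an $\eta=\eta(p,\zeta)$ in this ball with $\mu_n(p,\eta)\le\mu(p,\zeta)$. Substituting $z=\zeta-\eta$ shows that $\mu$ controls $F$ on $P\times\RR^n$. Now $\mu(p,\cdot)$ is locally bounded, because one $\eta$ serves for all nearby $\zeta$. By Lemma \ref{lem:puiseux} applied to $\sup_{|\zeta|\le\lambda}\mu(p,\zeta)$, there is $N$ such that $C(p)=\sup_\zeta\mu(p,\zeta)(1+|\zeta|)^{-N}$ is finite for all $p$.
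\end{proof}

\section{D-modules and distributions}\label{sec:D}

Let $\mathcal D$ be the sheaf of holomorphic differential operators on $\CC^n$. We use the definition of \cite{ACRS}.

\begin{defn}\label{def:hol}
A distribution $u$ is \emph{holonomic} near $x\in\RR^n$ if, on a complex neighborhood of $x$, there is a coherent left ideal $\mathcal I\subset\mathcal D$ with $\mathcal Iu=0$ such that the characteristic variety of $\mathcal D/\mathcal I$ has dimension at most $n$. It is holonomic if this holds near every point.
\end{defn}

Holonomicity is invariant under analytic changes of coordinates. It is preserved by sums and by analytic differential operators \cite[Proposition 3.5]{ACRS}. We also recall that if $Pu=0$, with $P$ analytic, then the principal symbol of $P$ vanishes on $\WF_A(u)$ \cite[Theorem 8.6.1]{Ho}. The next lemma is standard.

\begin{lem}\label{lem:rank}
Let $u$ be holonomic near $0$. For each $j$ there is a nonzero operator $P_j=\sum_lp_l(x)\partial_j^l$, with $p_l\in\CC\{x\}$, which kills $u$ near $0$. Moreover, near $0$, $u$ is analytic outside the zero set of a nonzero element of $\CC\{x\}$.
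\end{lem}

\begin{proof}
The projectivized characteristic variety has dimension less than $n$. So its projection to $\CC^n$ lies, near $0$, in the zero set of a nonzero germ $q$. By the Nullstellensatz, for each $i$ some power of $q\xi_i$ is the principal symbol of an element of the stalk $\mathcal I_0$. Hence $\mathcal D_0/\mathcal I_0$ becomes finite-dimensional over the fraction field of $\CC\{x\}$. A linear relation among $1,\partial_j,\partial_j^2,\dots$ gives $P_j$. Where the leading coefficients of all the $P_j$ are nonzero, $\WF_A(u)$ is empty.
\end{proof}

The following is a variant of the base case of \cite{ACRS}, with a direct proof.

\begin{lem}[Base case]\label{lem:base}
Let $a$ and $v$ be analytic near $[0,1]^M$, with $v$ real and nowhere zero, and let $c\in\NN^M$. Then
$$w(y)=a(y)\exp\big(\ii v(y)y^{-c}\big)\one_{(0,1)^M}(y)$$
is holonomic, and $\WF_A(w)$ lies in the union of the conormal bundles of the open faces of the cube.
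\end{lem}

\begin{proof}
We may take $a=1$. Near a point of the cube, choose affine coordinates $t$ centered there in which the open cube is $t_1,\dots,t_k>0$. The phase is then $v_1(t)t^{-c}$, with $v_1$ a unit and a new exponent $c\in\NN^k$.

If $c=0$, then $w$ is an analytic multiple of a function killed by $t_j\partial_j$ for $j\le k$ and by $\partial_j$ for $j>k$. Otherwise, say $c_1>0$, and replace $t_1$ by $t_1|v_1|^{-1/c_1}$. The phase becomes $\pm t^{-c}$, and $w$ is killed by
$$t^ct_1\partial_1\pm\ii c_1,\qquad c_1t_j\partial_j-c_jt_1\partial_1\quad(2\le j\le k),\qquad\partial_j\quad(j>k).$$
This holds in the sense of distributions. Indeed, multiply $w$ by $\prod_{j\le k}\chi(t_j/\eps)$, with $\chi$ smooth, zero on $(-\infty,1]$ and one on $[2,\infty)$. The resulting errors are bounded, and tend to zero almost everywhere as $\eps\to0$.

At a common complex zero $(t,\tau)$ of the symbols, $t_1\tau_1\ne0$ would force $t_j=0$ for some $j\ge2$ with $c_j>0$, contradicting $c_1t_j\tau_j=c_jt_1\tau_1$. So in both cases the common zeros satisfy $t_j\tau_j=0$ for $j\le k$ and $\tau_j=0$ for $j>k$. Both assertions follow.
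\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
(1) The function $u_1$ is smooth by differentiation under the integral, and of $\Cexp$-class by stability under integration. Put $a(s)=1/\cosh s$. Suppose that $\sum_jp_j(x)(x^2\partial_x)^ju_1=0$ for small $x>0$, with subanalytic germs $p_j$ not all zero. Any operator can be written in this way, and the $p_j$ are convergent Puiseux series. After division by a power of $x$,
$$Q(x,s):=\sum_jp_j(x)s^j=\sum_{\nu\in\frac1d\NN}x^\nu q_\nu(s),\qquad q_0\ne0,$$
where the $q_\nu$ are polynomials of bounded degree with coefficients $O(C^\nu)$. As $x^2\partial_xe^{-s/x}=se^{-s/x}$, repeated integration by parts gives, for $x\to0^+$,
$$0=e^{1/x}\int_1^2Q(x,s)a(s)e^{-s/x}ds\sim\sum_{\nu}\sum_{l\ge0}(q_\nu a)^{(l)}(1)\,x^{\nu+l+1}.$$
Thus $\sum_{k=0}^m(q_ka)^{(m-k)}(1)=0$ for all $m\in\NN$. These sums are the derivatives at $s=1$ of
\begin{equation}\label{eq:volterra}
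q_0(s)a(s)+\int_1^sK(s,t)a(t)\,dt,\qquad K(s,t)=\sum_{k\ge1}q_k(t)\frac{(s-t)^{k-1}}{(k-1)!}.
\end{equation}
The kernel $K$ is entire, so the first expression in \eqref{eq:volterra} vanishes on the half plane $\Re s>0$. The function $a$ has infinitely many simple poles on the imaginary axis. Take one, $s_0$, with $q_0(s_0)\ne0$, and let $s\to s_0$ along the segment from $1$. The first term has size $|s-s_0|^{-1}$, while the integral is $O(|\log|s-s_0||)$. This is a contradiction.

If $u_1(x_1)$ were holonomic near a point with $x_1=0$, we could take $P_1$ from Lemma \ref{lem:rank} and fix generic real values of $x_2,\dots,x_n$. This would give an operator of the kind just excluded.

(2) Now put $a(s)=s(1-s)/\cosh s$, so that $u_2=x_1a(x_2/x_1)$ for $0<x_2<x_1$. Clearly $u_2$ is continuous and subanalytic. Suppose that a nonzero operator $\sum_lp_l(x)\partial_2^l$ with $p_l\in\CC\{x\}$ kills $u_2$. Then
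$$\sum_lp_l(x_1,x_1s)\,x_1^{1-l}a^{(l)}(s)=0$$
for $0<s<1$ and small $x_1>0$. Expand the $p_l$ into homogeneous polynomials and take the lowest power of $x_1$ that occurs. This gives an equation $\sum_{l\le r}q_l(s)a^{(l)}(s)=0$, with polynomials $q_l$ and $q_r\ne0$. It fails at any pole of $a$ which is not a zero of $q_r$. We conclude by Lemma \ref{lem:rank}.
\end{proof}

\begin{remark}\label{rem:error}
The function $x_1^2a(s)\one_{\{x_1>0,\,0<s<1\}}$, with $a$ as in part (2), is holonomic on $\RR^2$. The analytic map $(x_1,s)\mapsto(x_1,x_1s)$ is proper on its support and pushes it forward to $u_2$. So the push-forward theorem \cite[Theorem 3.9]{ACRS} is false. The direct image theorem for analytic D-modules requires properness on the complex support of the module, which properness on the real support of a solution does not provide.
\end{remark}

\section{Algebraic holonomicity}\label{sec:alg}

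\begin{proof}[Proof of Theorem \ref{thm:alg}]
The implication (2)$\Rightarrow$(1) is standard, see \cite[Lemma 4.8]{ACRS}.

(1)$\Rightarrow$(3). We use the cone argument behind Osgood's example and Chow's theorem. Let $Z\subset\RR^n$ be nonempty and definable, with empty interior. Put $C=\{(t,tx)\mid t>0,\ x\in Z\}$ and $g=\dist(\cdot,C)$. This $g$ is of the form \eqref{eq:g}. It is $C^1$ near no point of $C$: its gradient would vanish on $C$ and have norm one off the nowhere dense set $\overline C$. By Lemma \ref{lem:rank}, a nonzero convergent power series vanishes on $C$ near $0$, and hence so do its homogeneous components. Thus $Z$ lies in an algebraic hypersurface.

Now let $X\subset\RR^n$ be definable. Its boundary lies in an algebraic hypersurface $H$. So $X\smallsetminus H$ is a union of components of $\RR^n\smallsetminus H$, and is semialgebraic. Moreover, $H$ is a finite union of cells, each semialgebraically homeomorphic to some $\RR^d$ with $d<n$. By induction on $n$, the set $X\cap H$ is semialgebraic too.

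(3)$\Rightarrow$(2). After a semialgebraic change of the variables $y$, we may suppose that $h=0$ for $y\notin(-1,1)^m$. Then $w=he^{\ii\phi}$ is locally integrable in $z=(x,y)\in\RR^M$. Choose a nonzero polynomial $q\ge0$ such that $h$ and $\phi$ are analytic where $q\ne0$. On each component of $\{q\ne0\}$, they generate a finite extension of $\CC(z)$, which is stable under derivation. So, after multiplying $q$ by a nonnegative polynomial, there are functions $e_1=w,e_2,\dots,e_r$ on $\{q\ne0\}$ with $q\,\partial_je_l\in\sum_{l'}\CC[z]e_{l'}$.

Let $\mathcal B_k\subset D_M$ be the space of operators of total degree at most $k$. By induction, for $P\in\mathcal B_k$,
$$P(q^sw)=q^{s-k}\sum_lp_l(s,z)e_l\quad\text{on }\{q\ne0\},$$
with polynomials $p_l$ of degree at most $Ck$ in $z$. Hence any family of more than $r(Ck+1)^M$ operators $P_i\in\mathcal B_k$ satisfies a relation $\sum_ic_i(s)P_i(q^sw)=0$ on $\{q\ne0\}$, with $c_i\in\CC[s]$ not all zero at $s=0$. On a given ball, $q^sw$ is $C^k$ for large $\Re s$, by the \L ojasiewicz inequality. The relation then holds for distributions on this ball. It persists for $\Re s>0$ by analyticity, and $s\to0^+$ gives $\sum_ic_i(0)P_iw=0$. Therefore $\dim\mathcal B_kw=O(k^M)$, and $D_Mw$ is holonomic.

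By Bernstein's direct image theorem \cite{Be}, the $D_n$-module $D_Mw/\sum_j\partial_{y_j}D_Mw$ is holonomic. All elements of $D_Mw$ are supported in $\RR^n\times[-1,1]^m$. So integration over $y$ maps this quotient onto a $D_n$-module containing $\partial^{\bk}g$.
\end{proof}

\section{Distributions of $\Cexp$-class}\label{sec:structure}

Fix an even, nonnegative $\psi\in C_c^\infty(\RR)$ of $\Cexp$-class, with integral one and subanalytic support, and put $\Psi(x)=\prod_j\psi(x_j)$. Following \cite{ACRS}, a distribution $u$ on $U$ is of $\Cexp$-class if $(x,\lambda)\mapsto\langle u,\Psi(\lambda(x-\cdot))\rangle$ is of $\Cexp$-class on $\RR^n\times\RR_{>0}$. The value is taken to be zero when the test function is not supported in $U$.

We use three facts from \cite[Section 5]{ACRS}. Derivatives of continuous $\Cexp$-class functions are $\Cexp$-class distributions. So are Fourier transforms of tempered $\Cexp$-class distributions. Finally, if $u$ is of $\Cexp$-class, $\varphi_p\in C_c^\infty(U)$, and $(p,x)\mapsto\varphi_p(x)$ is of $\Cexp$-class, then so is $p\mapsto\langle u,\varphi_p\rangle$.

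\begin{proof}[Proof of Theorem \ref{thm:structure}(1)]
On $U$ put $d(x)=\min(1,\dist(x,\RR^n\smallsetminus U))$ and $\rho_0(x)=1+|x|+1/d(x)$. The sets $K_R=\{x\in U\mid\rho_0(x)\le R\}$ are compact. Hence every locally bounded subanalytic function on $U$ is bounded by a power of $\rho_0$.

\emph{Step 1: truncations.} For $R\ge2$, convolve the characteristic function of the $\frac1{2R}$-neighborhood of $K_R$ with a fixed $\Cexp$-class mollifier, rescaled to radius $\frac1{4R}$. This gives a $\Cexp$-class family $\chi_R\in C_c^\infty(U)$, with $\chi_R=1$ near $K_R$ and $\chi_R=0$ for $|x|\ge R$. The function
$$F(R,\zeta)=\langle u,\chi_R(x)e^{-\ii x\cdot\zeta/R}\rangle$$
satisfies the hypotheses of Proposition \ref{prop:control}. Indeed, $x\cdot\Im\zeta/R$ is bounded for $|x|\le R$ and $\zeta\in S$, so its exponential is subanalytic there. Thus $\widehat{\chi_Ru}(\xi)=F(R,R\xi)$ is controlled by $C(R)R^N(1+|\xi|)^N$. Choose $R_0\ge2$ with $C$ continuous on $[R_0,\infty)$, and $k$ with $2k>N+n$. For $R\ge R_0$, the function
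$$v_R(x)=(2\pi)^{-n}\int e^{\ii x\cdot\xi}(1+|\xi|^2)^{-k}\,\widehat{\chi_Ru}(\xi)\,d\xi$$
of $(R,x)$ is controlled by a continuous subanalytic function $C_1(R)$. It satisfies $(1-\Delta)^kv_R=\chi_Ru$. In particular $u$ has order at most $2k$ on $U$.

\emph{Step 2: gluing.} By \cite[4.22]{DM}, $\RR^n\smallsetminus U$ is the zero set of a subanalytic $C^{2k}$ function $\sigma\ge0$. A suitable power $\rho$ of $2+|x|^2+1/\sigma$ satisfies $\rho\ge\max(\rho_0,R_0)$ on $U$. Let $\eta$ be a semialgebraic $C^{2k}$ function on $\RR$, supported in $[0,1]$ and with integral one. Put $\eta_R(x)=\eta(R-\rho(x))$. Then $\eta_R$ is supported in $K_R$, and $\int\eta_R\,dR=1$ on $U$. For $\varphi\in C_c^\infty(U)$, the Leibniz rule gives
\begin{equation}\label{eq:glue}
\langle u,\varphi\rangle=\iint v_R\,(1-\Delta)^k(\eta_R\varphi)\,dx\,dR=\sum_{|\alpha|\le2k}\int_Uw_\alpha\,\partial^\alpha\varphi\,dx.
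\end{equation}
Here $w_\alpha(x)=\int_{\rho(x)}^{\rho(x)+1}v_R(x)c_\alpha(R,x)\,dR$, with $c_\alpha$ continuous and subanalytic. So $w_\alpha$ is controlled by the maximum of $C_1(R)|c_\alpha(R,x)|$ over this interval, which is subanalytic and locally bounded on $U$. It is therefore controlled by $C(1+|x|)^Nd(x)^{-N}$, for some new constants $C$ and $N\ge1$.

\emph{Step 3: the boundary.} Where $d(x)<1$, choose subanalytically a nearest point $p=p(x)$ of $\RR^n\smallsetminus U$. Since $\varphi$ vanishes near $p$,
$$\partial^\alpha\varphi(x)=\sum_{|\beta|=N}\frac N{\beta!}(x-p)^\beta\int_0^1(1-s)^{N-1}\partial^{\alpha+\beta}\varphi\big(p+s(x-p)\big)\,ds.$$
Insert this in \eqref{eq:glue} on the set $\{d<1\}$. The factor $(x-p)^\beta$ compensates $d(x)^{-N}$. So $\langle u,\varphi\rangle$ is a finite sum of terms
\begin{equation}\label{eq:terms}
\int_{\RR^m}h(y)e^{\ii\phi(y)}(\partial^\gamma\varphi)(\pi(y))\,dy,\qquad\text{with}\quad\int_{|\pi|\le r}|h|\,dy\le C(1+r)^{N+n},
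\end{equation}
where $h$, $\phi$ and $\pi:\RR^m\to\RR^n$ are subanalytic and independent of $\varphi$.

\emph{Step 4: anti-derivatives.} For $l\ge2$ let
$$E_l(t,a)=\frac{(t-a)^{l-1}}{(l-1)!}\big(\one_{\{a\le t\}}-\one_{\{a\le0\}}\big).$$
This function is continuous in $t$, is bounded by $|t|^{l-1}$, vanishes for $|a|>|t|$, and satisfies $\partial_t^lE_l=\delta_a$. Choose $\bk$ with $k_j\ge\gamma_j+2$ for all terms \eqref{eq:terms}. Let $g$ be the sum over these terms of
$$(-1)^{|\gamma|}\int_{\RR^m}h(y)e^{\ii\phi(y)}\prod_{j=1}^nE_{k_j-\gamma_j}\big(x_j,\pi_j(y)\big)\,dy.$$
By the bound in \eqref{eq:terms}, $g$ is controlled by a polynomial in $|x|$. It is continuous by dominated convergence, and $\partial^{\bk}g=u$ on $U$ by Fubini's theorem.
\end{proof}

For the second part we use rectilinearization, in the form \cite[Proposition 7.4]{ACRS} of \cite[Theorem 1.5]{CM}. Let finitely many real subanalytic functions $f$ on $\RR^M$ be given. Then, up to a null set, $\RR^M$ is a finite disjoint union of images of subanalytic, analytic open embeddings $\sigma$ of $(0,1)^M$ with the following property. Each of $\Jac\sigma$ and the $f\circ\sigma$ is either zero, or a monomial with integer exponents times a function which is analytic and nowhere zero near $[0,1]^M$.

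\begin{proof}[Proof of Theorem \ref{thm:structure}(2)]
Take $g$ as in \eqref{eq:g} and put $M=n+m$. We may suppose that $|\phi|\ge1$: where $|\phi|<1$, absorb the subanalytic function $e^{\ii(\phi-1)}$ into $h$. Choose an integer $N'$ such that $h_1=(1+|x|^2)^{-N'}h$ is integrable on $\RR^M$. Let $\kappa:\RR^n\to(-1,1)^n$ be the diffeomorphism with components $x_j(1+x_j^2)^{-1/2}$.

Rectilinearize $\Re h_1$, $\Im h_1$, $\phi$ and the components of $\kappa(x)$, by maps $\sigma_i$. Integrability and boundedness force nonnegative exponents. So $a_i=(h_1\circ\sigma_i)|\Jac\sigma_i|$ and $\bar\pi_i=\kappa\circ x\circ\sigma_i$ extend analytically near $[0,1]^M$. Since $1/\phi$ is bounded as well,
$$w_i=a_i\,e^{\ii\phi\circ\sigma_i}\,\one_{(0,1)^M}$$
is as in Lemma \ref{lem:base}. Put $Y_i=[0,1]^M\cap\bar\pi_i^{-1}((-1,1)^n)$. The map $\pi_i=\kappa^{-1}\circ\bar\pi_i$ is analytic near $Y_i$, and its graph over $Y_i$ is closed in $\RR^n\times\RR^M$. This graph carries the measure
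$$W_i=\delta\big(x-\pi_i(y)\big)\,w_i(y).$$
In the local analytic coordinates $(x-\pi_i(y),y)$ it is $\delta\otimes w_i$, so it is holonomic. By the change of variables formula, $W=\partial_x^{\bk}\big((1+|x|^2)^{N'}\sum_iW_i\big)$ has fibre integral $\partial^{\bk}g$.
\end{proof}

\begin{prop}\label{prop:isotropic}
If $u$ is of $\Cexp$-class, then $\WF_A(u)$ is contained in a conic subanalytic isotropic set.
\end{prop}

\begin{proof}
Keep the above notation, and let $F$ run over the open faces of the cube, of all dimensions. We use the rules for tensor products, changes of coordinates and fibre integrals in \cite[Section 8.5]{Ho}. By Lemma \ref{lem:base}, $\WF_A(W_i)$ lies in the union of the conormal bundles of the graphs of $\pi_i|_{F\cap Y_i}$. So $\WF_A(u)$ lies in the subanalytic set
$$\bigcup_{i,F}\big\{(\pi_i(y),\xi)\mid y\in F\cap Y_i,\ \xi\ne0,\ \xi\perp d\pi_i(T_yF)\big\}.$$
By definable choice, a subanalytic $C^1$ curve $(x(s),\xi(s))$ in this set lifts, outside finitely many $s$, to $C^1$ curves $y(s)$ in the faces. Then $\xi\cdot x'=\xi\cdot d\pi_i(y')=0$.
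\end{proof}

\section{Propagation of decay}\label{sec:decay}

\begin{prop}\label{prop:decay}
Let $f\in\Cexp(X\times[1,\infty))$. There is a cell decomposition of $X$ with the following property. Let $B$ be a cell, $O$ a nonempty open subset of $B$, and $x_1\in B$. Put $m(\lambda)=\sup_{x\in O}|f(x,\lambda)|$. Then, as $\lambda\to\infty$:
\begin{enumerate}
\item if $m(\lambda)=O(e^{-c\lambda^r})$ for some $c,r>0$, then $f(x_1,\lambda)=O(e^{-c'\lambda^r})$ for some $c'>0$;
\item if $m(\lambda)=O(\lambda^{-N})$ for all $N$, then $f(x_1,\lambda)=O(\lambda^{-N})$ for all $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $p=(x,\lambda)$. Write $f$ as a sum of functions \eqref{eq:gen}, apply Theorem \ref{thm:prep} to $h$ and $t$, and expand the logarithms. Then $f$ is a finite sum of terms, each of which is zero outside a subanalytic set $P'$ and on $P'$ equals
\begin{equation}\label{eq:term}
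c(p)e^{\ii\theta(p)}\int_{a(p)}^{b(p)}J(p,\tau)e^{\pm\ii\tau}d\tau,\qquad J=\tau^q(\log\tau)^lV\big((\psi_j(p)\tau^{s_j})_j\big).
\end{equation}
Here $c$ is constructible, $\theta$ is real subanalytic, and $V$ is analytic near the closure of the bounded range of its argument. We remove from $P'$ the points where the prepared $h$ vanishes. Then $\tau^q$ is integrable over $(a(p),b(p))$. Call $\theta\pm a$ and, if $b$ is finite, $\theta\pm b$ the \emph{phases} of the term, with the sign from \eqref{eq:term}.

Let $\mathcal G$ be the following finite list of functions, all extended by zero: the $\one_{P'}$; the subanalytic functions from which the $c$ are built; the $\psi_j$ and $a$; the finite $b$ and $b-a$; the phases of all terms; and all differences of two phases. We take the decomposition given by Lemma \ref{lem:puiseux} for $\mathcal G$.

Fix $B$, $O$ and $x_1$, and discard the terms for which $\one_{P'}$ has order $-\infty$ on $B$. A cell is a point or is analytically isomorphic to an open cube. So, after pulling back along an analytic arc, we may suppose that $x$ runs over a compact interval $I\ni x_1$, and that $O$ contains a nondegenerate compact subinterval $I_0$.

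In case (2), choose $r>0$ smaller than all positive orders in $\mathcal G$. In both cases let $r'<r$ be the maximum of $0$ and of the orders less than $r$. Put
$$T=\lambda^r,\qquad H=\lambda^C\exp(C\lambda^{r'}).$$
Thus $\log H=o(T)$, and in case (2), $H$ grows polynomially. Below, $\lambda$ is large, and the positive constants $C,c_0,c_1$ are independent of it and may be adjusted.

\emph{Step 1: decomposition.} For $\delta>0$ let
$$\Omega=\{(x,z)\in\CC^2\mid\dist(x,I)<\delta,\ |z|<\delta\},$$
and write $\tilde p=(x,\lambda(1+z))$. We claim that, for small $\delta$,
\begin{equation}\label{eq:decomp}
f(\tilde p)=\sum_je^{\ii\phi_j(\tilde p)}F_j(x,z)+O(e^{-c_0T})\qquad(x\in I,\ -\delta<z<\delta).
\end{equation}
Here the $\phi_j$ are phases whose pairwise differences have order at least $r$. The $F_j$ depend on $\lambda$, and are holomorphic and bounded by $H$ on $\Omega$.

For $(x,z)\in\Omega$ let $p=(x_0,\lambda)$, where $x_0$ is the point of $I$ nearest to $x$. Fix a small $\eps>0$. If $\delta$ is small enough, Lemma \ref{lem:puiseux} shows that each $g\in\mathcal G$ of finite order is holomorphic in $\tilde p$, with
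$$|g(\tilde p)/g(p)-1|<\eps.$$
In particular $|c(\tilde p)|\le\lambda^C$. The function $V$ is holomorphic and bounded on a complex neighborhood of the closure of the range of its argument. So, for $\eps$ small, $J$ is holomorphic at $(\tilde p,\tilde\tau)$ and satisfies
\begin{equation}\label{eq:J}
|J(\tilde p,\tilde\tau)|\le C\tau^q(1+|\log\tau|)^l\quad\text{if }a(p)<\tau<b(p)\text{ and }|\tilde\tau-\tau|\le2\eps\tau.
\end{equation}
The integral of the right hand side over $(a(p),b(p))$ is at most $\lambda^C$. For $x\in I$ and real $z$, the same statements hold with $\tilde p$ in place of $p$.

Suppose first that $b$ is finite and that $b-a$ has order less than $r$. The integral in \eqref{eq:term} at $\tilde p$ is $e^{\pm\ii a}$ times
$$(b-a)\int_0^1J\big(\tilde p,a+s(b-a)\big)e^{\pm\ii s(b-a)}ds,$$
with $a,b$ evaluated at $\tilde p$. Apply \eqref{eq:J} with $\tau=a(p)+s(b-a)(p)$. Since $|b-a|\le C\lambda^{r'}$, this expression is holomorphic and bounded by $H$ on $\Omega$.

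Otherwise, let $L$ be a small constant multiple of $T$, so that $4L\le b(p)-a(p)$ for all $x_0\in I$. For $x\in I$ and real $z$, deform the path of integration to the polygon
$$a\ \longrightarrow\ a+L\pm\ii\eps L\ \longrightarrow\ b-L\pm\ii\eps L\ \longrightarrow\ b.$$
This is allowed by \eqref{eq:J}. If $b=\infty$, then $q<-1$, and the polygon ends with a horizontal half-line. The horizontal side contributes $O(\lambda^Ce^{-\eps L})$. The first side contributes $e^{\pm\ii a}$ times
$$(1\pm\ii\eps)\int_0^LJ\big(\tilde p,a(\tilde p)+(1\pm\ii\eps)s\big)e^{(\pm\ii-\eps)s}ds.$$
By \eqref{eq:J} with $\tau=a(p)+s$, this is holomorphic and bounded by $\lambda^C$ on $\Omega$. The last side likewise contributes $e^{\pm\ii b}$ times such a function: compare $\tilde\tau=b(\tilde p)-(1\mp\ii\eps)s$ with $\tau=b(p)-s\ge\frac34b(p)$.

Finally, call two phases equivalent if their difference has order less than $r$. Let the $\phi_j$ be representatives of the classes. If $\phi$ is equivalent to $\phi_j$, then $|e^{\ii(\phi-\phi_j)}|\le\exp(C\lambda^{r'})$ on $\Omega$. Collecting equivalent phases gives \eqref{eq:decomp}.

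\emph{Step 2: separating the phases.} Fix $j$ and $x\in I_0$; all estimates will be uniform in $x$. For $k\ne j$ let $\Phi_k(z)=(\phi_k-\phi_j)(x,\lambda(1+z))$. With $\beta\ge r$ and $G$ from Lemma \ref{lem:puiseux},
$$\Phi_k'(z)=\beta G(x,0)\lambda^\beta\big((1+z)^{\beta-1}+o(1)\big).$$
So for a small fixed $\varrho<\min(\delta,\frac12)$, we have $|\Re\Phi_k'|\ge2A$ on $|z|\le\varrho$, where $A=c_1T$. Since $\Phi_k$ is real on the real axis, $|e^{\ii\Phi_k}|\le e^{-2A|\Im z|}$ on the upper or on the lower half disc. Consider the entire function
$$\Sigma(z)=\frac{\sin Az}{\pi z}\,e^{-Az^2}.$$
On the circle $|z|=\varrho$, with $y=|\Im z|\le\frac12$, we have
\begin{equation}\label{eq:circle}
e^{-Ay}\,|e^{-Az^2}|=e^{-A(\varrho^2+y-2y^2)}\le e^{-A\varrho^2}.
\end{equation}
Moving the path to the appropriate semicircle gives, for $k\ne j$,
$$\Big|\int_{-\varrho}^\varrho e^{\ii\Phi_k(z)}F_k(x,z)\Sigma(z)\,dz\Big|\le He^{-A\varrho^2}.$$
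For $F_j$, move the path to the lower semicircle and split the sine into exponentials. Then move the part containing $e^{\ii Az}$ to the upper semicircle. The residue at $0$ and \eqref{eq:circle} give
$$\int_{-\varrho}^\varrho F_j(x,z)\Sigma(z)\,dz=F_j(x,0)+O(He^{-A\varrho^2}).$$
Now multiply \eqref{eq:decomp} by $e^{-\ii\phi_j}\Sigma$ and integrate over $[-\varrho,\varrho]$, where $|\Sigma|\le A$. We obtain
$$\sup_{x\in I_0}|F_j(x,0)|\le CTH\,m_1(\lambda),\qquad m_1(\lambda):=\sup_{\lambda'\ge\lambda/2}m(\lambda')+e^{-c_0T}.$$

\emph{Step 3: propagation.} The function $F_j(\cdot,0)$ is holomorphic and bounded by $H$ on the complex $\delta$-neighborhood of $I$. Apply the two-constants theorem to this neighborhood slit along $I_0$. It gives $\vartheta\in(0,1]$, independent of $\lambda$, with $|F_j(x_1,0)|\le CTH\,m_1(\lambda)^\vartheta$. By \eqref{eq:decomp},
$$|f(x_1,\lambda)|\le CTH\,m_1(\lambda)^\vartheta.$$
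This proves (1) because $\log H=o(T)$, and (2) because $H$ then grows polynomially.
\end{proof}

\section{Wave front sets of $\Cexp$-class distributions}\label{sec:wf}

The FBI transform of a tempered distribution $u$ on $\RR^n$ is
$$\cT u(z,\lambda)=\big\langle u,\ y\mapsto e^{-\ii\lambda\xi\cdot(y-x)-\lambda|y-x|^2/2}\big\rangle,\qquad z=(x,\xi)\in\RR^{2n},\ \lambda\ge1.$$
Let $z_0=(x_0,\xi_0)$ with $\xi_0\ne0$. Then $z_0\notin\WF_A(u)$ if and only if $\cT u=O(e^{-c\lambda})$ for some $c>0$, uniformly on a neighborhood of $z_0$. Likewise, $z_0\notin\WF(u)$ if and only if $\cT u=O(\lambda^{-N})$ for all $N$, uniformly on a fixed neighborhood of $z_0$. See \cite[Chapter I]{De}, and also \cite[Theorem 9.6.3]{Ho} and \cite[Theorem 3.22]{Fo}.

\begin{proof}[Proof of Theorem \ref{thm:main}, necessity]
Both wave front sets are closed and conic, and $\WF(u)\subset\WF_A(u)$. By Proposition \ref{prop:isotropic}, it remains to show that they are subanalytic. By Theorem \ref{thm:structure}(1), we may suppose that $U=\RR^n$ and $u=\partial^{\bk}g$. Then $\cT u$ is an absolutely convergent integral of $g$ against derivatives of the Gaussian kernel. So $\cT u$ and
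$$E(z,\rho,\lambda)=\int_{|z'-z|<\rho}|\cT u(z',\lambda)|^2dz'$$
are of $\Cexp$-class.

Let decay mean exponential decay in $\lambda$ when we treat $\WF_A$, and rapid decay when we treat $\WF$. The function $e^{\lambda|\xi|^2/2}\cT u$ is holomorphic in $x-\ii\xi$. For fixed $(z,\rho)$, the mean value inequality on balls of radius $1/\lambda$ therefore gives
$$|\cT u(z',\lambda)|^2\le C\lambda^{2n}E(z,\rho,\lambda)\qquad(|z'-z|<\rho/2,\ \lambda>2/\rho).$$
So if $E(z,\rho,\cdot)$ decays for one $\rho>0$, then $z$ is outside the wave front set.

Apply Proposition \ref{prop:decay} to $E$, on the space of the $(z,\rho)$ with $\xi\ne0$ and $\rho>0$. Let $B_0$ be a cell of the induced decomposition of the $z$-space, and let
$$B=\{(z,\rho)\mid z\in B_0,\ 0<\rho<\rho_1(z)\}$$
be the lowest cell above it. Suppose that some point of $B_0$ is outside the wave front set. Then $E$ decays uniformly on a nonempty open subset of $B$. By the proposition, it decays at every point of $B$. Hence all of $B_0$ is outside the wave front set. Thus $\WF(u)$ and $\WF_A(u)$ are unions of cells.
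\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, sufficiency]
Let $\Gamma\subset U\times(\RR^n\smallsetminus0)$ be closed, conic, subanalytic and isotropic. Decompose $L=\Gamma\cap\{|\xi|=1\}$ into cells, each the image of a subanalytic, analytic embedding $\gamma$ of some $(0,1)^d$. Let $\mu$ be the sum of the images of Lebesgue measure under these maps (a unit mass when $d=0$). It is a finite measure. Let $\omega(\lambda)$ be either $\lambda^{-2}$ or $e^{-\sqrt\lambda}$, and put
$$u_{\Gamma,\omega}(y)=\int_L\int_1^\infty\omega(\lambda)\,e^{\ii\lambda\xi\cdot(y-x)-\lambda|y-x|^2/2}\,d\lambda\,d\mu(x,\xi).$$
This is a bounded continuous $\Cexp$-class function on $\RR^n$. For $\omega=e^{-\sqrt\lambda}$ it is smooth. A Gaussian integration gives
\begin{equation}\label{eq:gauss}
\cT u_{\Gamma,\omega}(z_0,\tau)=\int_L\int_1^\infty\omega(\lambda)\Big(\frac{2\pi}{\lambda+\tau}\Big)^{n/2}e^{-Q-\ii\Theta}\,d\lambda\,d\mu(x,\xi),
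\end{equation}
where
$$Q=\frac{|\lambda\xi-\tau\xi_0|^2+\lambda\tau|x-x_0|^2}{2(\lambda+\tau)},\qquad\Theta=\frac{\lambda\tau}{\lambda+\tau}(\xi+\xi_0)\cdot(x-x_0).$$
Note that
$$|\lambda\xi-\tau\xi_0|^2=(\lambda-\tau|\xi_0|)^2+\lambda\tau|\xi_0|\,\big|\xi-\xi_0/|\xi_0|\big|^2.$$
So $Q\ge c(\lambda+\tau)$ for all $z_0$ near a given point of $(U\times S^{n-1})\smallsetminus L$. Hence $\WF_A(u_{\Gamma,\omega}|_U)\subset\Gamma$.

Now let $z_0=\gamma(v_0)$ lie in a $d$-dimensional cell of $L$ and in the closure of no other cell of $L$. Such points are dense in $L$. Up to an error $O(e^{-c\tau})$, we may restrict \eqref{eq:gauss} to $\tau/2\le\lambda\le2\tau$ and to $(x,\xi)=\gamma(v)$ with $v$ near $v_0$. Substitute
$$\lambda=\tau+s\sqrt\tau,\qquad v=v_0+t/\sqrt\tau.$$
Then $Q\ge c(s^2+|t|^2)$, and $Q\to(s^2+|d\gamma(v_0)t|^2)/4$ as $\tau\to\infty$. The ratio $\omega(\lambda)/\omega(\tau)$ is at most $4e^{|s|}$, and it tends to $1$ or to $e^{-s/2}$.

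Isotropy makes the phase disappear in the limit. Along the curve $\eps\mapsto\gamma(v_0+\eps t)$ we have $\xi\cdot x'=0$, so
$$\frac d{d\eps}\big[(\xi+\xi_0)\cdot(x-x_0)\big]=\xi'\cdot(x-x_0)-(\xi-\xi_0)\cdot x'=O(\eps^2).$$
Thus $\Theta=O(\tau^{-1/2})$ for fixed $(s,t)$. By dominated convergence,
$$\cT u_{\Gamma,\omega}(z_0,\tau)\sim C\,\omega(\tau)\,\tau^{(1-n-d)/2}\qquad\text{with }C>0.$$
So $z_0$ lies in $\WF_A(u_{\Gamma,\omega})$, and for $\omega=\lambda^{-2}$ also in $\WF(u_{\Gamma,\omega})$. By density, these sets equal $\Gamma$ over $U$.

Let $u$ be the restriction to $U$ of $u_{\Lambda,\lambda^{-2}}+u_{\Lambda_A,e^{-\sqrt\lambda}}$. The second summand is smooth, so $\Lambda=\WF(u)\subset\WF_A(u)\subset\Lambda_A$. At a point of $\Lambda_A\smallsetminus\Lambda$, the first summand is microlocally analytic and the second is not. Hence $\WF_A(u)=\Lambda_A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
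The distribution $\partial^{\bk}g$ of Theorem \ref{thm:structure} is a tempered extension of $\Cexp$-class. The singular supports are the projections of the wave front sets, so they are subanalytic by Theorem \ref{thm:main}. They are nowhere dense because an open set has no nonzero conormal vector. For $U=\RR^n$, every $\Cexp$-class distribution is now tempered, so the Fourier transform and its inverse preserve the class.
\end{proof}

\subsection{Generalizations}
For $s\ge1$, define the Gevrey wave front set of order $s$ by the condition $\cT u=O(e^{-c\lambda^{1/s}})$. The decomposition in Proposition \ref{prop:decay} does not depend on $r$. So the proof of Theorem \ref{thm:main} shows that, for $u$ of $\Cexp$-class, all these sets are unions of cells of one decomposition. They are therefore subanalytic and isotropic, and only finitely many different ones occur as $s$ varies.

\subsection{Open questions}
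We know no intrinsic criterion for an individual $\Cexp$-class distribution to be holonomic. We have also not treated Sobolev wave front sets, nor the larger class of \cite{CCS} in which complex powers are allowed.

\end{document}
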